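\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathscr F}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\Q}{\mathsf Q}
\newcommand{\W}{\mathsf W}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Aff}{\mathrm{Aff}}

\begin{document}

\title[MLE for continuous time HMM without ergodicity]{Maximum Likelihood Estimator for Hidden Markov Models in continuous time without ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

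\begin{abstract}
A finite state Markov chain is observed in white noise, and its rates, initial law and observation function depend on a vector parameter. No condition is imposed on the communication structure of the chain, which may change with the parameter. Under identifiability and positivity of the Fisher information, we prove that the normalized error of the Maximum Likelihood Estimator (MLE) has Gaussian tails, uniformly in the horizon and over compact sets of parameters, and that it converges in law with all moments. The limit need not be normal: the limiting likelihood is that of another hidden Markov model, whose states are the closed classes of the chain. We also find the exact condition for separation of parameters at the rate $\sqrt T$, and give algebraic criteria for the assumptions. This extends a theorem of P.~Chigansky, who assumed all the rates to be positive.
\end{abstract}
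\maketitle

\section{Introduction}

\subsection{The setting and the main results}
Let $S$ be a Markov chain on $\{1,\dots,d\}$ with generator $\Lambda=(\lambda_{ij})$ and initial law $\nu$, and let
$$
X_t=\int_0^t h_{S_r}dr+B_t,
$$
where $h\in\Real^d$ and $B$ is a Brownian motion independent of $S$. The data $\Lambda,h,\nu$ depend on $\theta\in\bar\varTheta$, where $\varTheta\subset\Real^n$ is open and bounded. Write $L_T(\theta)$ for the density of $(X_t)_{t\le T}$ with respect to the Wiener measure $\W$. The MLE $\hat\theta_T$ is any measurable maximizer of $L_T$ over $\bar\varTheta$. Our standing assumption is
\begin{enumerate}
\item[(b-1)] $\Lambda,h,\nu$ are continuous on $\bar\varTheta$, and $\Lambda,h$ are twice continuously differentiable on $\varTheta$.
\end{enumerate}

Chigansky \cite[Theorem 1.1]{Ch} proved consistency, asymptotic normality and convergence of moments of $\hat\theta_T$, uniformly on compacts, when $n=1$, $h$ is known and all the rates $\lambda_{ij}$, $i\ne j$, are bounded away from zero. He asked whether weaker ergodicity suffices, especially for the moments. He also left open the case of unknown $h$ and the verification of his identifiability and information conditions from the model data. We settle these questions, and in fact treat an arbitrary chain.

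Let $\cC(\theta)$ be the set of closed communicating classes of $\Lambda(\theta)$. For $C\in\cC(\theta)$, let the row $\mu_C$ be the invariant law on $C$, and the column $\alpha_C$ the vector of probabilities of absorption in $C$. Let $\Q^\theta_C$ be the law of $X$ when $S_0\sim\mu_C$. Objects written without $\theta$ refer to the true value $\theta_0\in\varTheta$. Different classes may produce the same observations. We write $C\sim D$ if $\Q_C=\Q_D$, and call the equivalence classes of this relation {\em groups}.

Let $f^C_{0,T}$ be the gradient at $\theta_0$ of the log-likelihood, computed with the initial law frozen at $\mu_C$. The {\em Fisher information} is the block matrix $\mathbf I=(I_{CD})_{C,D\in\cC}$ with
\begin{equation}\label{info}
I_{CD}=\lim_{T\to\infty}\frac1T\E_{\Q_C}f^C_{0,T}(f^D_{0,T})^*\quad\text{if }C\sim D,\qquad I_{CD}=0\quad\text{otherwise}.
\end{equation}
These limits always exist (Lemma \ref{lem-clt}). We put $I_C=I_{CC}$ and consider the following conditions at $\theta_0$:
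\begin{enumerate}
\item[(b-2)] $\Q_C^{\theta_0}\ne\Q_D^\theta$ for all $\theta\in\bar\varTheta\setminus\{\theta_0\}$, $C\in\cC(\theta_0)$ and $D\in\cC(\theta)$;
\item[(b-3)] $\mathbf I$ is positive definite.
\end{enumerate}

A rate which vanishes at $\theta_0$ is $O(1/T)$ at $\theta_0+u/\sqrt T$. Such rates can move the chain between classes a few times before time $T$. This motion is governed by the generator on $\cC$
$$
\Gamma_{CD}(u)=\frac12\,\frac{d^2}{ds^2}\,\mu_C\Lambda(\theta_0+su)\alpha_D\Big|_{s=0},\qquad u\in\Real^n .
$$
Let $Y$ be a chain with generator $\Gamma(u)$. For continuous paths $x_C:[0,1]\to\Real^n$, $C\in\cC$, set
\begin{equation}\label{Phi}
\Phi_C(u;x)=\E\Big[\one_{\{Y_t\sim C\ \forall t\le1\}}\exp\Big(\int_0^1u\cdot dx_{Y_t}(t)-\frac12\int_0^1u^*I_{Y_t}u\,dt\Big)\Big|\,Y_0=C\Big],
\end{equation}
the first integral being a finite sum of increments. Let $p_C$ be the conditional probability under $\P_{\theta_0}$, given the whole path $X$, that $S$ is absorbed in $C$. Let $w=(w_C)_{C\in\cC}$ be a Brownian motion with covariance $\mathbf I$, independent of $(p_C)$. The limiting likelihood is
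\begin{equation}\label{Z}
Z(u)=\sum_{C\in\cC}p_C\,\Phi_C(u;w).
\end{equation}

\begin{thm}\label{thm1}
Assume {\rm(b-1)}, and let {\rm(b-2)} and {\rm(b-3)} hold at each point of a compact $\K\subset\varTheta$.
\begin{enumerate}
\item[(i)] There are $c_1,c_2>0$ such that for all $T>0$ and $r>0$
\begin{equation}\label{tail}
\sup_{\theta_0\in\K}\P_{\theta_0}\big(\sqrt T|\hat\theta_T-\theta_0|\ge r\big)\le c_1e^{-c_2r^2}.
\end{equation}
\item[(ii)] For each $\theta_0\in\K$ the process $Z$ a.s. has a unique maximizer $\hat u$, and
\begin{equation}\label{conv}
\lim_{T\to\infty}\E_{\theta_0}F\big(\sqrt T(\hat\theta_T-\theta_0)\big)=\E F(\hat u)
\end{equation}
for every continuous $F$ with $F(u)=O(e^{c_2|u|^2/2})$.
\item[(iii)] If $\Lambda(\theta_0)$ has a single closed class for each $\theta_0\in\K$, then $\hat u\sim N(0,\mathbf I^{-1})$ and \eqref{conv} is uniform over $\K$.
\end{enumerate}
\end{thm}

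At a single point, (b-3) can be relaxed to the following condition, which is sharp:
\begin{enumerate}
\item[(b-3$'$)] there is no $u\ne0$ and nonempty subset $\cB$ of a group such that $I_Cu=0$ and $\Gamma_{CD}(u)=0$ for all $C\in\cB$, $D\notin\cB$.
\end{enumerate}

\begin{thm}\label{thm2}
Assume {\rm(b-1)}, let $\theta_0\in\varTheta$ and put $Z_T(u)=L_T(\theta_0+u/\sqrt T)/L_T(\theta_0)$.
\begin{enumerate}
\item[(i)] Under $\P_{\theta_0}$, $Z_T$ converges weakly to $Z$ in the topology of locally uniform convergence.
\item[(ii)] Under {\rm(b-2)} and {\rm(b-3$'$)}, \eqref{tail} holds with $\K=\{\theta_0\}$. Every weak limit point of $\big(Z_T,\sqrt T(\hat\theta_T-\theta_0)\big)$ is a pair $(Z,\hat u)$ in which $\hat u$ maximizes $Z$, and \eqref{conv} holds if the maximizer is a.s. unique.
\item[(iii)] Suppose that for every $\theta$ each closed class is reached with positive probability. Then {\rm(b-2)} and {\rm(b-3$'$)} both hold if and only if $\theta_0$ can be consistently tested against every family $\theta_T\in\bar\varTheta$ with $\sqrt T|\theta_T-\theta_0|\to\infty$.
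\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm1} contains the theorem of \cite{Ch}. There the chain is irreducible, so by Lemma \ref{lem-dens} equality of the stationary laws at $\theta$ and $\theta_0$ would make the laws of the whole path $X$ equivalent. The difference of the two filtered drifts would then be square integrable in time, which is excluded by (a-2) of \cite{Ch}. By Lemmas \ref{lem-forget} and \ref{lem-clt}, the information in (a-3) of \cite{Ch} equals $\mathbf I$. Part (iii) also allows transient states and a set of zero rates that varies with $\theta$.
\end{rem}

\begin{rem}
Conditions (b-2), (b-3) and (b-3$'$) reduce to finitely many algebraic relations (Proposition \ref{prop-alg}). Section \ref{sec-ex} shows that the remaining restrictions in the theorems cannot be dropped. The convergence \eqref{conv} need not be uniform when there are several classes. Under (b-3$'$) alone, \eqref{tail} need not be uniform and the MLE may have no limit law.
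\end{rem}

\subsection{Ergodic versus non-ergodic signals}
In discrete time, the asymptotic theory of the MLE goes back to Baum and Petrie \cite{BP}. Consistency was extended in \cite{Ler,DMOH} and asymptotic normality in \cite{BRR,DMR}. In continuous time, after \cite{Ch}, Khasminskii and Kutoyants \cite{KK} constructed an efficient one-step estimator of the two rates of a hidden telegraph process. Recently Cheng \cite{Cheng} proved local asymptotic normality for hidden switching diffusions, again with all rates bounded below. The signal is ergodic in all these works, and for an irreducible chain pointwise asymptotic normality is the expected analogue of \cite{BRR}. We know of no earlier result giving \eqref{tail} for the present model, or the limit \eqref{Z}.

Non-ergodic signals have been studied in filtering, where the model is known \cite{BCL,vH}. Aggregated generators such as $\Gamma$ are familiar from two-time-scale filtering \cite{YD,ZYM}. In our problem the noise does not average out the motion inside a class, and this motion survives in the limit through $w$.

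Several tools below are borrowed. The general scheme is that of Ibragimov and Khasminskii \cite{IH}, as in \cite{Ch}. Birkhoff's contraction was applied to the Wonham filter in \cite{AZ}, and the use of Fisher's identity together with forgetting follows \cite{BRR,DMR}. Passing to the observations from a more informative experiment is in the spirit of \cite{LY}. The criteria in the Appendix adapt ideas from \cite{IAK,vH,Douc}.

Section \ref{sec-ih} describes the method and Section \ref{sec-proof} carries it out. Examples and a discussion follow in Sections \ref{sec-ex} and \ref{sec-dis}.

\subsection*{Notations and conventions}
The letters $c,\gamma$ denote positive constants that may change from line to line. For matrices, $\|A\|=\sum_{ij}|A(i,j)|$. The column of ones is $\one$. We write $\P_{\theta,i}$ when $S_0=i$. Paths $X$ are identified with their increments, $\F_{s,t}$ is generated by the increments on $[s,t]$, and $\sigma_t$ is the time shift. The stationary law of $(S,X)$ in the class $C$ is $\P_C$. Both $\P_C$ and $\Q_C$ are extended to negative times. The common law of the classes in a group $\cA$ is $\Q_\cA$. By the ergodic theorem, any two laws $\Q^\theta_C$, $\Q^{\theta'}_D$ are equal or mutually singular on $\F_{0,\infty}$. The symbol $\Rightarrow$ stands for weak convergence.

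\section{A variant of the Ibragimov--Khasminskii program}\label{sec-ih}

We use the method of \cite{IH} in the following standard form.

\begin{prop}\label{prop-ih}
Let $\theta_T\to\theta_0\in\varTheta$, $Z_T(u)=L_T(\theta_T+u/\sqrt T)/L_T(\theta_T)$ and $\hat u_T=\sqrt T(\hat\theta_T-\theta_T)$. Suppose that under $\P_{\theta_T}$ we have $Z_T\Rightarrow Z$ locally uniformly, and
\begin{equation}\label{suptail}
\E_{\theta_T}\sup_{|u|\ge r}Z_T^{1/2}(u)\le c_1e^{-c_2r^2},\qquad r\ge1.
\end{equation}
Then $\P_{\theta_T}(|\hat u_T|\ge r)\le c_1e^{-c_2r^2}$ for $r\ge1$. The pairs $(Z_T,\hat u_T)$ are tight, and in each limit point $(Z,\hat u)$ the variable $\hat u$ maximizes $Z$. If the maximizer is a.s. unique, then $\E_{\theta_T}F(\hat u_T)\to\E F(\hat u)$ for $F$ as in \eqref{conv}.
\end{prop}

\begin{proof}
Since $Z_T(\hat u_T)\ge1$, Markov's inequality gives the tail bound. Tightness and uniform integrability of $F(\hat u_T)$ follow. The inequalities $Z_T(\hat u_T)\ge Z_T(u)$ pass to the limit.
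\end{proof}

The bound \eqref{suptail} will come from the multiplicative structure of the likelihood. For a fixed path $X$, define the matrix
$$
U^\theta_{s,t}(i,j)=\E\Big[\one_{\{\tilde S_t=j\}}\exp\Big(\int_s^th_{\tilde S_r}dX_r-\frac12\int_s^th^2_{\tilde S_r}dr\Big)\Big|\,\tilde S_s=i\Big],
$$
where $h=h(\theta)$ and the average is over a chain $\tilde S$ with generator $\Lambda(\theta)$. Then
$$
L_T(\theta)=\nu(\theta)U^\theta_{0,T}\one,\qquad U^\theta_{r,t}=U^\theta_{r,s}U^\theta_{s,t},\qquad \E_\W U^\theta_{s,t}=e^{(t-s)\Lambda(\theta)},
$$
and $U$ solves the Zakai equation $dU=U(\Lambda\,dt+H\,dX)$, $H=\mathrm{diag}(h)$. Write $L^i_T(\theta)$ for the $i$-th entry of $U^\theta_{0,T}\one$. For $G\subset\bar\varTheta$ put
$$
\Aff_T(\theta,G)=\E_\W\Big(\|U^\theta_{0,T}\|\,\sup_{\theta'\in G}\|U^{\theta'}_{0,T}\|\Big)^{1/2}.
$$
This quantity dominates $\E_\theta\sup_{\theta'\in G}(L_T(\theta')/L_T(\theta))^{1/2}$. As $X$ has stationary independent increments under $\W$,
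\begin{equation}\label{submult}
\Aff_{s+t}(\theta,G)\le\Aff_s(\theta,G)\,\Aff_t(\theta,G).
\end{equation}
For a single point, $\Aff_T$ is at most a sum of Hellinger affinities:
\begin{equation}\label{hell}
\Aff_T(\theta,\theta')\le\sum_{i,j}\E_\W\big(L^j_T(\theta)L^i_T(\theta')\big)^{1/2}.
\end{equation}
So if parameters at distance $\eps$ can be told apart with a small fixed error in time of order $\eps^{-2}$, then \eqref{submult} yields decay $e^{-\gamma\eps^2T}$. This argument needs no mixing of the chain or of the filter.

\section{The proof}\label{sec-proof}

\subsection{Preliminary results}
On a given time interval, let $N_{ab}$ count the jumps of the chain from $a$ to $b$, and let $\tau_a$ be the time spent at $a$. Put $\zeta_a=\int\one_{\{S_r=a\}}dX_r$. With respect to a chain with unit rates and an independent Brownian motion, $(S,X)$ has the density
\begin{equation}\label{complete}
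\prod_{a\ne b}\lambda_{ab}^{N_{ab}}e^{(1-\lambda_{ab})\tau_a}\prod_ae^{h_a\zeta_a-h_a^2\tau_a/2}.
\end{equation}
For bounded $(\Lambda,h)$ and intervals of bounded length, this density and its gradient are dominated by $\exp c(1+\sum N_{ab}+\sum|\zeta_a|)$. Consequently:

\smallskip
\noindent(F) {\em For bounded $t$, the matrix $U_{0,t}$ is continuously differentiable in $(\Lambda,h)$. On bounded sets, it and its gradient are dominated by variables with bounded $\W$-moments of each order. By Jensen's inequality, $1/U_{0,t}(i,j)$ also has bounded moments while $e^{t\Lambda}(i,j)$ stays away from zero.}
\smallskip

A nonnegative $C^2$ function satisfies
\begin{equation}\label{glaeser}
|\nabla\lambda_{ab}|^2\le c\lambda_{ab}
\end{equation}
on compact subsets of $\varTheta$, because Taylor's formula gives $|\nabla\lambda_{ab}|\le\lambda_{ab}/s+cs$ for all small $s>0$. Thus $\sqrt{\lambda_{ab}}$ is locally Lipschitz. The score of the complete data on $[s,t]$ is the martingale increment
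$$
M_{s,t}=\sum_{a\ne b:\ \lambda_{ab}>0}\frac{\nabla\lambda_{ab}}{\lambda_{ab}}(N_{ab}-\lambda_{ab}\tau_a)+\int_s^t\nabla h_{S_r}dB_r .
$$
Differentiating \eqref{complete} gives Fisher's identity
\begin{equation}\label{fisher}
\nabla U^\theta_{s,t}(i,j)=U^\theta_{s,t}(i,j)\,\E_\theta(M_{s,t}|\F_{s,t},S_s=i,S_t=j).
\end{equation}
In particular, under $\P_C$ the score of the observations on $[s,t]$ is $f^C_{s,t}=\E_C(M_{s,t}|\F_{s,t})$. We also use $\bar f^C_{s,t}=\E_C(M_{s,t}|\F_{s,t},S_s,S_t)$. Both have second moments at most $c(t-s)$.

\begin{lem}\label{lem-lip}
Let $\K\subset\varTheta$ be compact and $R>0$. For all large $T$, all $t\le T$ and $\theta\in\K$, the Lipschitz constant of $u\mapsto U^{\theta+u/\sqrt T}_{0,t}$ on $\{|u|\le R\}$ has $\W$-expectation at most $c(\K,R)$.
\end{lem}

\begin{proof}
As functions of $u$, all $\sqrt{\lambda_{ab}}$ and $h_a$ have Lipschitz constants $O(T^{-1/2})$. Choose $\beta\ge1$ so that they vary by at most $\beta/\sqrt T$ on the ball. As a reference, take the model with observation function $h(\theta)$ and positive rates $\bar x_{ab}^2$, where $\bar x_{ab}=\sqrt{\lambda_{ab}(\theta)}+\beta/\sqrt T$. It suffices to bound the expected Lipschitz constant of the complete data likelihood ratio under this model, since $U$ is obtained by integrating out the chain.

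Drop the indices $a,b$. A rate $x^2$ contributes to this ratio the factor
$$
\phi(x)=y^{2N}e^{(1-y^2)A},\qquad y=x/\bar x\in[0,1],\quad A=\bar x^2\tau\le\bar x^2T .
$$
Here $1-y^2\le4\beta/(\bar x\sqrt T)$. Put $\xi=(N-A)/(\bar x\sqrt T)$. The inequality $y^2\le e^{y^2-1}$ gives $\phi\le e^{4\beta|\xi|}$. For $N\ge1$ it also gives
$$
|\phi'(x)|=\frac2{\bar x}\,y^{2N-1}|N-Ay^2|\,e^{(1-y^2)A}\le2\sqrt T(|\xi|+4\beta)e^{1+4\beta|\xi|},
$$
and for $N=0$ the same bound is immediate. Similarly, the factor due to $h_a$ is at most $e^{\beta|\xi|}$, and its derivative is at most $\sqrt T(|\xi|+\beta)e^{\beta|\xi|}$ in absolute value, where now $\xi=T^{-1/2}\int_0^t\one_{\{S_r=a\}}dB_r$.

So the Lipschitz constant in $u$ is at most $c\exp(c\sum|\xi|)$, the sum running over all factors. Each $\xi$ is the value of a martingale whose jumps and predictable variation are at most $1$. Its exponential moments are therefore bounded.
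\end{proof}

For a closed class $C$ let $q_{s,t}=\mu_CU_{s,t}\one$ be the density of $\Q_C$ on $\F_{s,t}$. Define a row $\pi_C$ and a column $a_C$, both vanishing outside $C$, by
$$
\pi_C(j)=\P_C(S_0=j|\F_{-\infty,0}),\qquad a_C(i)=\P_C(S_0=i|\F_{0,\infty})/\mu_C(i).
$$

\begin{lem}\label{lem-forget}
For $i,j\in C$, in $\Q_C$-probability as $t-s\to\infty$,
\begin{equation}\label{factor}
U_{s,t}(i,j)/q_{s,t}-(a_C(i)\circ\sigma_s)(\pi_C(j)\circ\sigma_t)\to0 .
\end{equation}
Moreover, $\sup_t\E_C|\bar f^C_{0,t}-f^C_{0,t}|^2<\infty$.
\end{lem}

\begin{proof}
For a positive matrix $A$ let
$$
\delta(A)=\max\log\frac{A(i,j)A(i',j')}{A(i,j')A(i',j)}.
$$
Birkhoff's coefficient $\tanh(\delta(A)/4)$ is less than one and is submultiplicative \cite[Chapter 3]{Sen}. Let $\chi_{s,t}$ be its value for the $C\times C$ block of $U_{s,t}$, with $\chi_{s,s}=1$. Since $\max_{i\in C}\E_{\theta_0,i}\chi_{0,1}<1$, the Markov property gives $\E_C\chi_{s,t}\le ce^{-\gamma(t-s)}$.

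If the logarithm of the density of one probability law with respect to another has oscillation at most $\delta$, their total variation distance is at most $c\tanh(\delta/4)$. The laws of $S_t$ given $\F_{s,t}$ and $S_s=i$ are the normalized rows of $U_{s,t}$. Hence
$$
\mu_C(i)U_{s,t}(i,j)/q_{s,t}=\P_C(S_s=i,S_t=j|\F_{s,t})
$$
is within $c\chi_{s,t}$ of the product of its marginals. Stationarity and martingale convergence give \eqref{factor}.

Next split $[0,t]$ at the integers and let $[s,s']$ be one of the pieces. Given $\F_{0,t}$, $S_0=i$ and $S_t=j$, the path of $S$ on this piece has density proportional to $U_{0,s}(i,S_s)U_{s',t}(S_{s'},j)$ with respect to a measure not depending on $i,j$. These laws and their mixtures are thus within distance $\chi=c(\chi_{0,s}+\chi_{s',t})$ of each other. By the Cauchy--Schwarz inequality,
\begin{multline*}
\E_C\big|\E_C(M_{s,s'}|\F_{0,t},S_0,S_t)-\E_C(M_{s,s'}|\F_{0,t})\big|^2\\
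\le c\,(\E_C\chi^2)^{1/2}(\E_C|M_{s,s'}|^4)^{1/2}\le c\big(e^{-\gamma s}+e^{-\gamma(t-s')}\big).
\end{multline*}
Summing the square roots over the pieces completes the proof.
\end{proof}

Fix a group $\cA$ and write $\Q=\Q_\cA$. For $C,D\in\cA$, $r>0$ and a stochastic matrix $J$, put
\begin{gather*}
\kappa_r=\pi_CU_{0,r}(a_C\circ\sigma_r),\qquad \kappa'_r=\mu_CU_{0,r}(a_C\circ\sigma_r),\\
g^r_{CD}=\pi_CJU_{0,r}(a_D\circ\sigma_r)/\kappa_r,\qquad b^r_C=U_{0,r}(a_C\circ\sigma_r)/\kappa'_r .
\end{gather*}

\begin{lem}\label{lem-dens}
The variables $\kappa_r,\kappa_r'$ are positive and do not depend on $C\in\cA$. As $r\to\infty$, we have $\E_\Q g^r_{CD}\uparrow\mu_CJ\alpha_D$ and $b^r_C\uparrow b_C$, where
\begin{equation}\label{dens}
\P_{\theta_0,i}(X\in dx,\ S\text{ is absorbed in }C)=b_C(i)\,\Q(dx)\quad\text{on }\F_{0,\infty}.
\end{equation}
If $\alpha_C(i)>0$, then $b_C(i)>0$ $\Q$-a.s. These facts hold at every point of $\bar\varTheta$.
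\end{lem}

\begin{proof}
Positivity of $\kappa_r$, $\kappa'_r$ and $b_C(i)$ holds because $U_{0,r}(i,j)>0$ whenever $j$ is accessible from $i$. For $j\in C$, $a_C(j)$ is the $\Q$-density of the observations started from $j$. By the Markov property, $\kappa_r$ is then the density of $\Q$ with respect to
$$
\Q|_{\F_{-\infty,0}}\otimes\W|_{\F_{0,r}}\otimes\Q|_{\F_{r,\infty}},
$$
and $\kappa'_r$ is the corresponding density on $\F_{0,\infty}$. Hence $\E_\Q g^r_{CD}=\mu_CJe^{r\Lambda}\one_D$. For the same reason, $b^r_C(i)$ is the $\Q$-density of $\P_{\theta_0,i}(X\in\cdot\,,S_r\in C)$. Now let $r\to\infty$.
\end{proof}

\begin{lem}\label{lem-clt}
The limits \eqref{info} exist. There are $\F_{0,\infty}$-measurable continuous processes $w^T=(w^T_C)_{C\in\cA}$ on $[0,1]$ such that
\begin{equation}\label{approx}
\sup_{0\le s<t\le T}\E_\Q\big|T^{-1/2}f^C_{s,t}-w^T_C(t/T)+w^T_C(s/T)\big|^2\to0 .
\end{equation}
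Under $\Q$, $(b,w^T)\Rightarrow(b,(w_C)_{C\in\cA})$, where $w$ is independent of $b=(b_C)_{C\in\cA}$.
\end{lem}

\begin{proof}
For an integer $\ell\ge1$ let $w^{T,\ell}_C$ be the polygonal line with value $T^{-1/2}\sum_{k\le N}f^C_{(k-1)\ell,k\ell}$ at $N\ell/T$. Split $[s,t]$ at the multiples of $\ell$. With sums running over the pieces, the Markov property gives
$$
f^C_{s,t}-\sum f^C=\E_C\Big(\sum(\bar f^C-f^C)\Big|\F_{s,t}\Big).
$$
The summands on the right are centred and bounded in $L^2$ by Lemma \ref{lem-forget}. Their correlations decay exponentially, since the chain on $C$ is irreducible. So the second moment is at most $c(1+T/\ell)$. Allowing for the incomplete pieces, the supremum in \eqref{approx}, with $w^{T,\ell}$ in place of $w^T$, is at most
\begin{equation}\label{blockerr}
c(1/\ell+\ell/T).
\end{equation}

For fixed $\ell$, the block scores form under $\Q$ a centred stationary sequence with all moments finite, which is $\varphi$-mixing at an exponential rate. By the functional central limit theorem for such sequences \cite[\S20]{Bil}, $w^{T,\ell}$ converges to a Brownian motion with covariance $\mathbf I^\ell=\lim_T\mathrm{Cov}\,w^{T,\ell}(1)$. By \eqref{blockerr}, every limit point of the covariances in \eqref{info} is within $c/\sqrt\ell$ of $\mathbf I^\ell$. So these covariances converge, and $\mathbf I^\ell$ tends to their limit.

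If $\phi$ is a bounded variable and $F$ is bounded and Lipschitz, stationarity gives
$$
\E_\Q(\phi\circ\sigma_{k\ell}-\phi)F(w^{T,\ell})\to0\quad\text{for each }k.
$$
Averaging over $k$ and using the ergodic theorem shows that $w^{T,\ell}$ is asymptotically independent of $b$. Finally let $\ell=\ell_T\to\infty$ slowly enough.
\end{proof}

The next fact, a form of Scheff\'e's lemma, lets us work with lower bounds only.

\begin{lem}\label{lem-sch}
Let $\xi_T,\eta_T\ge0$ satisfy $\xi_T\ge\eta_T-o_\P(1)$, $\eta_T\Rightarrow\eta$ and $\limsup\E\xi_T\le\E\eta<\infty$. Then $\xi_T-\eta_T\to0$ in probability.
\end{lem}

\begin{proof}
The upper limit of
$$
\E|\xi_T-\eta_T\wedge K|=\E\xi_T-\E(\eta_T\wedge K)+2\E(\eta_T\wedge K-\xi_T)^+
$$
is at most $\E(\eta-K)^+$. Let $K\to\infty$.
\end{proof}

\begin{lem}\label{lem-lan}
Suppose $\Lambda(\theta_0)$ has a single closed class $C$. Let $\theta_T\to\theta_0$ and $R>0$, and let $\P$ be the law of the model with parameter $\theta_T$ and an arbitrary initial law $\nu_T$. There are $\F_{0,T}$-measurable $\Delta_T$, with $\Delta_T\Rightarrow N(0,I_C)$ under $\P$, with the following property. If $|u_T|\le R$, $\theta'_T=\theta_T+u_T/\sqrt T$ and the laws $\nu_T'$ satisfy $\nu'_T-\nu_T\to0$, then both ratios
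$$
\frac{\nu'_TU^{\theta'_T}_{0,T}\one}{\nu_TU^{\theta_T}_{0,T}\one}\qquad\text{and}\qquad\frac{U^{\theta'_T}_{0,T}(S_0,S_T)}{U^{\theta_T}_{0,T}(S_0,S_T)}
$$
equal $\exp(u_T\cdot\Delta_T-\frac12u_T^*I_Cu_T)+o_\P(1)$. If $\theta_T=\theta_0$ and $\nu_T=\mu_C$, one can take $\Delta_T=T^{-1/2}f^C_{0,T}$.
\end{lem}

\begin{proof}
We reveal the chain at the multiples of an integer $\ell$, expand the resulting likelihood, and then hide the chain again. The constants $c$ below do not depend on $\ell$.

{\em Step 1: one block.} Write $U=U^{\theta_T}_{0,\ell}$, $U'=U^{\theta'_T}_{0,\ell}$, $f=f^C_{0,\ell}$ and $\bar f=\bar f^C_{0,\ell}$. With square roots taken entrywise, put
$$
e=\sqrt T(\sqrt{U'}-\sqrt U)-\tfrac12(u_T\cdot f)\sqrt U .
$$
We claim that
\begin{equation}\label{oneblock}
\limsup_T\sum_j\E_\W e(i,j)^2\ \text{ is finite for all $i$, and is at most $c$ for $i\in C$.}
\end{equation}
Integrating \eqref{fisher} along the segment $[\theta_T,\theta'_T]$ and using Jensen's inequality, we get for any set $A$ of states
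\begin{equation}\label{hellblock}
T\sum_{j\in A}\E_\W(\sqrt{U'}-\sqrt U)^2(i,j)\le c\sup_{\theta\in[\theta_T,\theta'_T]}\E_{\theta,i}\big(|M_{0,\ell}|^2;\,S_\ell\in A\big).
\end{equation}
With \eqref{glaeser} and (F), this proves finiteness.

Let $i\in C$. For $j\in C$, (F) shows that $\theta\mapsto U^\theta_{0,\ell}(i,j)^{1/2}$ is continuously differentiable in $L^2(\W)$ near $\theta_0$. In the limit these $j$ contribute at most $c\,\E_{\theta_0,i}|\bar f-f|^2\le c$, by Lemma \ref{lem-forget}.

For $j\notin C$ the term $(u_T\cdot f)\sqrt U$ tends to zero in $L^2(\W)$, and we apply \eqref{hellblock}. Since $\P_{\theta,i}(S_\ell\notin C)\to0$ as $\theta\to\theta_0$, the terms of $M_{0,\ell}$ that are bounded in $L^4$ contribute $o(1)$. The other terms are $N_{ab}\nabla\lambda_{ab}/\lambda_{ab}$ with $\lambda_{ab}(\theta_0)=0$. By \eqref{glaeser} and the identity $N^2=N+N(N-1)$, each contributes at most
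$$
\frac c{\lambda_{ab}}\Big(\lambda_{ab}\int_0^\ell\P_{\theta,b}(S_t\notin C)dt+\lambda_{ab}^2\ell^2\Big).
$$
The limit of this expression is at most $c\int_0^\infty\P_{\theta_0,b}(S_t\notin C)dt<\infty$. This proves \eqref{oneblock}.

{\em Step 2: the revealed chain.} Write $\xi\approx\eta$ if $\lim_\ell\limsup_T\P(|\xi-\eta|>\eps)=0$ for every $\eps>0$, uniformly in $u_T$. A column of $e^{\Lambda(\theta_T)}$ is bounded away from zero. So the chains are geometrically ergodic uniformly in large $T$, and their invariant laws $\mu^T$ tend to $\mu_C$. Together with (F), this gives the law of large numbers for the block functionals below, with limits computed under $\P_C$.

Let $\E_k$ denote conditioning on $(S,X)$ up to time $k\ell$. For $k\le T/\ell$, let $f_k$ and $y_k$ be $f$ and $\sqrt{U'/U}-1$, evaluated on the $k$-th block and at the states $(S_{(k-1)\ell},S_{k\ell})$. By \eqref{oneblock},
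$$
\limsup_T\E\sum_k\Big(y_k-\frac{u_T\cdot f_k}{2\sqrt T}\Big)^2\le\frac c\ell .
$$
Put $s^2=u_T^*I_Cu_T$. Since $\ell^{-1}\E_Cff^*\to I_C$, this bound and \eqref{oneblock} give
\begin{gather*}
\max_k|y_k|\approx0,\qquad\sum_ky_k^2\approx s^2/4,\\
-2\sum_k\E_{k-1}y_k=\sum_{k,j}\big[\E_\W(\sqrt{U'}-\sqrt U)^2\big](S_{(k-1)\ell},j)\approx s^2/4,\\
2\sum_k(y_k-\E_{k-1}y_k)\approx u_T\cdot T^{-1/2}\sum_k(f_k-\E_{k-1}f_k).
\end{gather*}
For $i\in C$ we have $|\E_{\theta_0,i}f|\le c$, because $\E_{\theta_0,i}\bar f=0$. By the martingale central limit theorem, $T^{-1/2}\sum_k(f_k-\E_{k-1}f_k)$ is therefore asymptotically normal, with covariance $\ell^{-1}\E_Cff^*+O(1/\ell)$. By geometric ergodicity, its mean square distance from the $\F_{0,T}$-measurable variable
$$
\Delta_{T,\ell}=T^{-1/2}\sum_k\Big(f_k-\sum_i\mu^T(i)\E_{\theta_T,i}f\Big)
$$
has upper limit at most $c\ell^{-1}\max_{i\in C}|\E_{\theta_0,i}f|^2\le c/\ell$. Expanding the logarithm, we obtain
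$$
2\sum_k\log(1+y_k)\approx u_T\cdot\Delta_{T,\ell}-s^2/2 .
$$

{\em Step 3: hiding the chain.} Let $\ell=\ell_T\to\infty$ slowly enough. Put $\Delta_T=\Delta_{T,\ell_T}$ and $\eta_T=\exp(u_T\cdot\Delta_T-s^2/2)$. The initial laws and the last incomplete block contribute factors $1+o_\P(1)$. So the likelihood ratio of $(X,S_0,S_\ell,S_{2\ell},\dots,S_T)$ is $\eta_T+o_\P(1)$.

On a smaller $\sigma$-field containing $\F_{0,T}$, the likelihood ratio $\xi_T$ dominates the conditional expectation of this one. Truncating $\eta_T$ shows that $\xi_T\ge\eta_T-o_\P(1)$. As $\E\xi_T\le1$, Lemma \ref{lem-sch} applies along any subsequence on which $u_T$ converges. This covers both ratios in the statement. The last assertion follows from \eqref{blockerr}.
\end{proof}

\subsection{The limit of the likelihoods}
We now return to an arbitrary chain.

\begin{prop}\label{prop-limit}
For every group $\cA$, state $i$ and $u\in\Real^n$, with $\Q=\Q_\cA$,
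$$
\frac{L^i_T(\theta_0+u/\sqrt T)}{q_{0,T}}=\sum_{C\in\cA}b_C(i)\Phi_C(u;w^T)+o_\Q(1).
$$
\end{prop}

\begin{proof}
Denote the left side by $\xi_T$ and the sum by $\eta_T$, and put $\theta'=\theta_0+u/\sqrt T$.

{\em Step 1: separating the rare jumps.} Let $\Lambda^\circ(\theta)$ be the generator obtained from $\Lambda(\theta)$ by deleting the transitions whose rates vanish at $\theta_0$. Let $V_{s,t}$ be the matrix $U_{s,t}$ of the model $(\Lambda^\circ(\theta'),h(\theta'))$. The deleted rates have zero gradient at $\theta_0$. So for a large constant $\rho$ and large $T$, the matrices
$$
J_T=\Id+\frac T\rho\big(\Lambda(\theta')-\Lambda^\circ(\theta')\big)
$$
are stochastic and converge to a limit $J$. Since $C$ is closed for $\Lambda^\circ$ and $\alpha_D$ is constant on $C$, we have $\mu_C\Lambda^\circ(\theta)\alpha_D=0$. Therefore
$$
\bar J_{CD}:=\mu_CJ\alpha_D=\one_{\{C=D\}}+\Gamma_{CD}(u)/\rho .
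$$
In particular, $\Gamma(u)$ is indeed a generator.

Under $\theta'$ the chain can be realized as follows: it moves according to $\Lambda^\circ(\theta')$, and makes a $J_T$-step at each ring of an independent Poisson clock with rate $\rho/T$. Let $\Sigma_k=\{0=t_0<t_1<\dots<t_k<t_{k+1}=1\}$. Then
\begin{equation}\label{series1}
U^{\theta'}_{0,T}=e^{-\rho}\sum_{k\ge0}\rho^k\int_{\Sigma_k}V_{0,Tt_1}J_TV_{Tt_1,Tt_2}\cdots J_TV_{Tt_k,T}\,dt .
\end{equation}
The same construction for $Y$ gives
\begin{equation}\label{series2}
\Phi_{C_0}(u;x)=e^{-\rho}\sum_{k\ge0}\rho^k\sum_{C_1,\dots,C_k\in\cA}\ \prod_{j=1}^k\bar J_{C_{j-1}C_j}\int_{\Sigma_k}\prod_{j=0}^k\Psi_j(t;x)\,dt,
\end{equation}
where
$$
\Psi_j(t;x)=\exp\Big(u\cdot\big(x_{C_j}(t_{j+1})-x_{C_j}(t_j)\big)-\tfrac12(t_{j+1}-t_j)u^*I_{C_j}u\Big).
$$
The series \eqref{series2} converges uniformly for bounded $u$ and $x$. Hence $\Phi_C$ is jointly continuous.

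{\em Step 2: a lower bound for fixed jump times.} Fix $r>0$, $k$ and $C_0,\dots,C_k\in\cA$. Let $V^C$ be the $C\times C$ block of $V$, completed by zeros. For $t\in\Sigma_k$ put $s_j=Tt_j$, and let $F_T(t)$ be the $i$-th entry of
$$
q_{0,T}^{-1}\,V_{0,r}V^{C_0}_{r,s_1}\prod_{j=1}^k\big(J_TV_{s_j,s_j+r}V^{C_j}_{s_j+r,s_{j+1}}\big)\one .
$$
Set $F_T(t)=0$ if some $s_{j+1}-s_j\le r$. The sum of $F_T(t)$ over the classes is at most the corresponding integrand in the series for $\xi_T$ given by \eqref{series1}.

We claim that for fixed $t$, entrywise,
\begin{equation}\label{piece}
\frac{V^{C_j}_{s_j+r,s_{j+1}}}{q_{s_j+r,s_{j+1}}}\ge(a_{C_j}\circ\sigma_{s_j+r})(\pi_{C_j}\circ\sigma_{s_{j+1}})\Psi_j(t;w^T)-o_\Q(1).
\end{equation}
Omit the time indices. The model $(\Lambda^\circ,h)$ restricted to $C_j$ is irreducible near $\theta_0$ and has the scores $f^{C_j}$. Applying Lemma \ref{lem-lan} to it and using \eqref{approx}, we get for $l,l'\in C_j$
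$$
\E_\Q\,\frac{U(l,l')}q\Big(1\wedge\Big|\frac{V(l,l')}{U(l,l')}-\Psi_j\Big|\Big)\to0 .
$$
Now $\Psi_j$ is tight, and $(\Psi_j-y)^+\le(1\vee\Psi_j)(1\wedge|\Psi_j-y|)$ for $y\ge0$. So $V(l,l')/q\ge\Psi_jU(l,l')/q-o_\Q(1)$, and \eqref{factor} gives \eqref{piece}.

Cutting $q_{0,T}=\mu_{C_0}U_{0,T}\one$ at the same times and using \eqref{factor}, we find
$$
q_{0,T}\Big/\prod_{j=0}^kq_{s_j+r,s_{j+1}}=\kappa'_r\prod_{j=1}^k\kappa_r\circ\sigma_{s_j}+o_\Q(1).
$$
By stationarity, the right side is bounded away from $0$ and $\infty$ in probability, and $V_{s_j,s_j+r}=U_{s_j,s_j+r}+o_\Q(1)$. Multiplying these relations gives, for every $K$,
\begin{equation}\label{lower}
F_T(t)\ge\tilde F_T(t)-o_\Q(1),\qquad
\tilde F_T(t):=b^r_{C_0}(i)\prod_{j=1}^k\big(g^r_{C_{j-1}C_j}\wedge K\big)\circ\sigma_{Tt_j}\prod_{j=0}^k\Psi_j(t;w^T).
\end{equation}

{\em Step 3: averaging over the jump times.} We have
$$
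\int_{\Sigma_k}(\tilde F_T-F_T)^+dt\le\big(1\vee\sup_t\tilde F_T\big)\int_{\Sigma_k}1\wedge(\tilde F_T-F_T)^+dt=o_\Q(1),
$$
because the supremum is tight and the mean of the last integral tends to zero by \eqref{lower}.

For bounded $g\ge0$, the ergodic theorem shows that the measures $g\circ\sigma_{Tt}\,dt$ on $[0,1]$ a.s. converge weakly to $(\E_\Q g)\,dt$. Their products, restricted to $\Sigma_k$, converge as well, uniformly over compact sets of continuous test functions. The functions $t\mapsto\prod_j\Psi_j(t;w^T)$ are tight in the uniform norm. Hence
$$
\int_{\Sigma_k}F_T\,dt\ge b^r_{C_0}(i)\prod_{j=1}^k\E_\Q\big(g^r_{C_{j-1}C_j}\wedge K\big)\int_{\Sigma_k}\prod_{j=0}^k\Psi_j(t;w^T)\,dt-o_\Q(1).
$$
Sum over the classes and over $k\le k_0$, and then let $K$, $r$ and $k_0$ tend to infinity. By Lemma \ref{lem-dens}, \eqref{series2} and tightness of $w^T$,
\begin{equation}\label{lowerfinal}
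\xi_T\ge\eta_T-o_\Q(1).
\end{equation}

{\em Step 4: matching the masses.} By Lemma \ref{lem-clt}, $\eta_T\Rightarrow\eta=\sum_{C\in\cA}b_C(i)\Phi_C(u;w)$. Given $Y$, the exponential in \eqref{Phi} with $x=w$ has mean one. So
$$
\E\eta=\sum_{C\in\cA}\alpha_C(i)\,\P(Y_t\in\cA\ \forall t\le1\,|\,Y_0=C).
$$
Choose $m$ and a bounded $\F_{0,m}$-measurable vector $\phi$ with $\E_\Q\phi=0$ and $\E_{\Q_D}\phi\ne0$ for all $D\notin\cA$. Let
$$
\Omega_T=\Big\{\sup_{t\le T-m}\Big|\int_0^t\phi\circ\sigma_s\,ds\Big|\le\eps_TT\Big\}.
$$
If $\eps_T\to0$ slowly enough, then $\Q(\Omega_T)\to1$.

Under $\P_{\theta',i}$, condition on the rings being at $Tt_1<\dots<Tt_k$. For large $T$, the generator $\Lambda^\circ(\theta')$ has the same closed classes as its limit $\Lambda(\theta_0)$. So on the $j$-th interval between rings the chain enters a closed class $C_j$ within a tight time. The time average of $\phi$ over this interval is $\E_{\Q_{C_j}}\phi+o_\P(1)$, and given $C_j$ the law of the final state tends to $\mu_{C_j}$. Thus $(C_0,\dots,C_k)$ converges to the Markov chain with initial law $(\alpha_C(i))_C$ and transition matrix $\bar J$. Moreover, on $\Omega_T$ all the $C_j$ lie in $\cA$, up to an event of vanishing probability. Integrating over the rings,
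$$
\limsup_T\E_\Q\xi_T\one_{\Omega_T}=\limsup_T\P_{\theta',i}(\Omega_T)\le\E\eta .
$$
In view of \eqref{lowerfinal}, Lemma \ref{lem-sch} applies to $\xi_T\one_{\Omega_T}$ and $\eta_T$.
\end{proof}

\subsection{The proofs of Theorems \ref{thm1} and \ref{thm2}}
It remains to obtain the tail bound and the uniqueness of the maximizer.

\begin{lem}\label{lem-tail}
Let {\rm(b-2)} hold on a compact $\K\subset\varTheta$. Suppose that for each $\theta_0\in\K$ and $v\ne0$ there is $R>0$ such that
\begin{equation}\label{sep}
\limsup_T\Aff_T(\theta_T,\theta_T+Rv/\sqrt T)\le1/4\quad\text{whenever }\K\ni\theta_T\to\theta_0 .
\end{equation}
Then \eqref{suptail} holds for all $T>0$ and $\theta_T\in\K$, with constants depending only on the model and $\K$.
\end{lem}

\begin{proof}
Fix $\theta_0\in\K$ and $1\le|v|\le2$. For any $\theta'$ and $G$, the Cauchy--Schwarz inequality gives
$$
\Aff_t(\theta,G)\le\Aff_t(\theta,\theta')+\Big(d\,\E_\W\sup_{\theta''\in G}\|U^{\theta''}_{0,t}-U^{\theta'}_{0,t}\|\Big)^{1/2},\qquad\Aff_t(\theta,\theta')\le d .
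$$
By \eqref{sep} and Lemma \ref{lem-lip}, there is $\delta>0$ with the following property. If $\theta\in\K$, $|\theta-\theta_0|<\delta$, $\eps<\delta$ and
$$
G=\{\theta+\eps v':|v'-v|<\delta\},\qquad\ell=R^2/\eps^2,
$$
then $\Aff_\ell(\theta,G)\le1/2$, and $\Aff_t(\theta,G)\le c$ for $t\le\ell$. By \eqref{submult}, $\Aff_T(\theta,G)\le c\,2^{-T/\ell}$ for all $T$. The set of pairs $(\theta_0,v)$ is compact, and $\Aff_T$ is subadditive in $G$. So for some $\eps_0>0$
\begin{equation}\label{shell}
\Aff_T\big(\theta,\{\eps\le|\theta'-\theta|\le2\eps\}\big)\le ce^{-\gamma\eps^2T},\qquad\theta\in\K,\ \eps\le\eps_0,\ T>0 .
\end{equation}

Now let $\theta\in\K$, $\theta'\in\bar\varTheta$ and $|\theta'-\theta|\ge\eps_0$. By (b-2) and \eqref{dens}, the laws of $X$ under $\P_{\theta,j}$ and $\P_{\theta',i}$ are mutually singular on $\F_{0,\infty}$ for all $i,j$. By \eqref{hell}, $\Aff_\ell(\theta,\theta')\to0$ as $\ell\to\infty$. By (F), for some $\ell$ and some neighbourhood $G$ of $\theta'$ we have $\Aff_\ell(\cdot,G)\le1/2$ near $\theta$. Compactness and \eqref{submult} then give
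\begin{equation}\label{far}
\Aff_T\big(\theta,\{\theta'\in\bar\varTheta:|\theta'-\theta|\ge\eps_0\}\big)\le ce^{-\gamma T},\qquad\theta\in\K .
\end{equation}
Add \eqref{far} to the bounds \eqref{shell} with $\eps=2^kr/\sqrt T\le\eps_0$, $k\ge0$. This proves \eqref{suptail}, since the range of $u$ there is empty unless $r\le\sqrt T\,\mathrm{diam}\,\varTheta$.
\end{proof}

\begin{lem}\label{lem-sep1}
Under {\rm(b-3$'$)}, condition \eqref{sep} holds with $\K=\{\theta_0\}$.
\end{lem}

\begin{proof}
The term $(i,j)$ in \eqref{hell} equals $\E_{\theta_0,j}\big(L^i_T(\theta_0+u/\sqrt T)/L^j_T(\theta_0)\big)^{1/2}$, and its integrand is bounded in $L^2$. Note that $\Phi_C(0;x)=1$. By \eqref{dens} and Proposition \ref{prop-limit}, this term converges to
$$
\sum_\cA\E\Big(\sum_{D\in\cA}b_D(j)\sum_{C\in\cA}b_C(i)\Phi_C(u;w)\Big)^{1/2}\le\sum_C\E\,\Phi_C^{1/2}(u;w).
$$
Here $b$ has its law under $\Q_\cA$ and is independent of $w$. So it is enough to show that $\E\,\Phi_C^{1/2}(Rv;w)\to0$ as $R\to\infty$.

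Let $C\in\cA$. Write $v\cdot w_D=z_D\cdot\beta$, $D\in\cA$, where $\beta$ is a standard vector Brownian motion and $|z_D|^2=v^*I_Dv$. Let $Y$ have generator $\Gamma(v)$ and start from $C$, and let $\tau$ be its exit time from $\cA$. We have $\Gamma(Rv)=R^2\Gamma(v)$. By scaling, $\E\,\Phi_C^{1/2}(Rv;w)$ is the Hellinger affinity on $[0,R^2]$ between the law of $\beta$ and the law of $\beta_t+\int_0^tz_{Y_s}ds$ restricted to $\{\tau>R^2\}$.

The event $\{R^2<\tau<\infty\}$ has vanishing probability. On $\{\tau=\infty\}$, the chain $Y$ ends in one of its closed classes $\cB\subset\cA$. By (b-3$'$), $z_D\ne0$ for some $D\in\cB$. So the average squared norm of the unit increments of $\beta_t+\int_0^tz_{Y_s}ds$ has a strictly larger limit than that of $\beta$. The law restricted to $\{\tau=\infty\}$ is therefore singular to the Wiener measure on $[0,\infty)$, and the affinity tends to zero.
\end{proof}

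When $\theta_T$ approaches $\theta_0$ slowly, the chain may change class many times and Proposition \ref{prop-limit} does not apply. We use a test which is insensitive to these changes.

\begin{lem}\label{lem-sep2}
If {\rm(b-3)} holds at $\theta_0$, then for each $v\ne0$ there is $R$ such that \eqref{sep} holds for all $\theta_T\to\theta_0$.
\end{lem}

\begin{proof}
Zero is a semisimple eigenvalue of $\Lambda(\theta_0)$, and the other eigenvalues have negative real parts. For $\theta$ near $\theta_0$, let $\Pi(\theta)$ be the spectral projection of $\Lambda(\theta)$ for the eigenvalues near zero. It is continuously differentiable, and
\begin{equation}\label{proj}
\Pi(\theta_0)=\sum_C\alpha_C\mu_C,\qquad\Pi(\theta)\one=\one,\qquad\big\|e^{t\Lambda(\theta)}(\Id-\Pi(\theta))\big\|\le ce^{-\gamma t}.
\end{equation}
For a bounded $\F_{0,m}$-measurable $\phi$, put $\bar\phi^\theta=(\E_{\theta,i}\phi)_i$ and $F_C(\theta,\phi)=\mu_C\Pi(\theta)\bar\phi^\theta$. Then, uniformly in $m$,
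$$
F_C(\theta_0,\phi)=\E_{\Q_C}\phi,\qquad\nabla F_C(\theta_0,\phi)=\E_{\Q_C}\phi f^C_{0,m}+O(\|\phi\|_\infty).
$$

For large $m$, the linear functionals $\E_{\Q_\cA}\phi$, one for each group, and the coordinates of all the $\nabla F_C(\theta_0,\phi)$ are linearly independent. Otherwise, along a sequence $m\to\infty$ there would be unit vectors $\big((x_\cA),(x_C)\big)$ such that
$$
\sum_\cA\E_{\Q_\cA}\phi\,\zeta_\cA=O(m^{-1/2}\|\phi\|_\infty)\ \text{ for all }\phi,\qquad\zeta_\cA:=x_\cA+m^{-1/2}\sum_{C\in\cA}x_C\cdot f^C_{0,m}.
$$
Take disjoint $E_\cA\in\F_{0,m}$ with $\Q_\cA(E_\cA)\to1$, and let $\phi=\sum_\cA\one_{E_\cA}\,\mathrm{sign}\,\zeta_\cA$. As $\zeta_\cA$ is bounded in $L^2(\Q_\cA)$, we would get $\E_{\Q_\cA}|\zeta_\cA|\to0$ for all $\cA$. This is impossible, because by Lemma \ref{lem-clt} and (b-3) the normalized scores have a nondegenerate Gaussian limit.

Fix such an $m\ge1$. Choose bounded $\Real^n$-valued $\psi_D$, $D\in\cC$, such that $F_C(\cdot,\psi_D)$ vanishes at $\theta_0$ and has Jacobian $\one_{\{C=D\}}\Id$ there. With $e_T=(\theta_T-\theta_0)/|\theta_T-\theta_0|$, put
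$$
\phi_T=v\cdot\Big(\sum_D\psi_D-(\theta_T-\theta_0)\Big)-\sum_Dy_D\,e_T\cdot\psi_D .
$$
The equations $F_C(\theta_T,\phi_T)=0$, $C\in\cC$, divided by $|\theta_T-\theta_0|$, read $(\Id+o(1))y=o(1)$. So they have a solution $y=o(1)$. If $\theta_T=\theta_0$, they hold with the last sum omitted.

Let $\theta'_T=\theta_T+Rv/\sqrt T$. By the mean value theorem,
$$
F_C(\theta'_T,\phi_T)=(|v|^2+o(1))R/\sqrt T\quad\text{for all }C.
$$
The map $z\mapsto(\mu_Cz)_C$ on the range of $\Pi(\theta)$ has an inverse which is bounded near $\theta_0$. Hence
$$
\Pi(\theta_T)\bar\phi_T^{\theta_T}=0,\qquad\Pi(\theta'_T)\bar\phi_T^{\theta'_T}=\big(|v|^2\one+o(1)\big)R/\sqrt T .
$$

Consider the statistic $T^{-1/2}\sum_{0\le k<\lfloor T/m\rfloor}\phi_T\circ\sigma_{km}$. Under either parameter, its $k$-th summand is the sum of three terms: a bounded martingale difference, $((\Id-\Pi)\bar\phi_T)(S_{km})$ and $(\Pi\bar\phi_T)(S_{km})$. By \eqref{proj}, the sums of the terms of the first two kinds have second moments at most $cT$. Here $T$ is large, the initial state is arbitrary, and $c$ depends neither on $R$ nor on the family $\theta_T$. So the statistic is within $L^2$-distance $c$ of $0$ under $\theta_T$, and of $R|v|^2/m$ under $\theta'_T$.

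By Chebyshev's inequality, there is a test with both errors at most $c/R^2$ for all initial states. Each affinity in \eqref{hell} is then at most $c/R$, and it remains to take $R$ large.
\end{proof}

\begin{lem}\label{lem-uniq}
Under {\rm(b-3)}, $Z$ a.s. has at most one maximizer.
\end{lem}

\begin{proof}
For $z\in\Real^n$, replacing every $w_C(t)$ by $w_C(t)+tz$ multiplies $Z(u)$ by $e^{u\cdot z}$. For an integer $R$, the function
$$
z\mapsto\max_{|u|\le R}\big(\log Z(u)+u\cdot z\big)
$$
is convex, and each maximizing $u$ is a subgradient. So for almost every $z$ the maximizer is unique for all $R$. By Fubini's theorem, there is a fixed $z$ for which this holds a.s. Since $\mathbf I$ is positive definite, the shifted and unshifted $w$ have equivalent laws by the Cameron--Martin theorem. So it holds a.s. for $z=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) By \eqref{dens}, the law of $X$ under $\P_{\theta_0}$ is the sum of the mutually singular measures $\big(\sum_{D\in\cA}\nu b_D\big)\Q_\cA$. On the component $\cA$, we have $p_C=\nu b_C/\sum_{D\in\cA}\nu b_D$ for $C\in\cA$, and $p_C=0$ otherwise. On this component, Proposition \ref{prop-limit} gives
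$$
Z_T(u)=\sum_{C\in\cA}p_C\Phi_C(u;w^T)+o_\P(1).
$$
By Lemma \ref{lem-clt}, the finite dimensional distributions converge.

By Lemma \ref{lem-lip}, the process $\nu(\theta_0)U^{\theta_0+u/\sqrt T}_{0,T}\one/L_T(\theta_0)$ has on each ball a Lipschitz constant with bounded $\P_{\theta_0}$-mean. By the same lemma and continuity of $\nu$, its uniform distance from $Z_T$ on the ball tends to zero in mean. This proves tightness.

(ii) Combine (i) with Lemmas \ref{lem-tail} and \ref{lem-sep1} and Proposition \ref{prop-ih}. Enlarge $c_1$ to cover $r<1$.

(iii) Consistent testing is possible exactly when the Hellinger affinity tends to zero. So sufficiency follows from \eqref{suptail}. If (b-2) fails for some $\theta$, then by Lemma \ref{lem-dens} the laws of $X$ under $\theta$ and $\theta_0$ dominate a common law $\Q$. They are thus not singular, and we take $\theta_T=\theta$. If (b-3$'$) fails for $u$ and $\cB$, then $\Phi_C(Ru;w)=1$ for $C\in\cB$ and all $R$. By (i),
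$$
\lim_T\E_{\theta_0}Z_T^{1/2}(Ru)\ge\E\,p_C^{1/2}>0 .
$$
Take $\theta_T=\theta_0+R_Tu/\sqrt T$ with $R_T\to\infty$ slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemmas \ref{lem-tail} and \ref{lem-sep2} give \eqref{suptail} uniformly over $\K$, and hence (i). Part (ii) follows from Theorem \ref{thm2}(i), Lemma \ref{lem-uniq} and Proposition \ref{prop-ih}.

In the case (iii) we have $\Gamma=0$ and $Z(u)=\exp(u\cdot w(1)-\frac12u^*\mathbf Iu)$. Let $\K\ni\theta_T\to\theta_0$. Lemma \ref{lem-lan} gives convergence of the finite dimensional distributions of the likelihoods centred at $\theta_T$, and Lemma \ref{lem-lip} gives tightness as above. So by Proposition \ref{prop-ih}, $\E_{\theta_T}F(\hat u_T)$ converges to the value of $\E F(\hat u)$ at $\theta_0$. Convergence along all such families implies that the limit is continuous on $\K$ and that the convergence is uniform.
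\end{proof}

\section{Examples}\label{sec-ex}

We use the moments $m(\omega)=\mu\,\omega\one$ of a closed class, where $\omega$ is a product of the matrices $\Lambda$ and $H$ of that class; see Proposition \ref{prop-alg}.

\subsection{Irreducible chains with distinct levels}
Suppose that $\Lambda(\theta)$ is irreducible and $h_1(\theta)<\dots<h_d(\theta)$ on $\bar\varTheta$. Suppose also that $\theta\mapsto(\Lambda,h)$ is injective on $\bar\varTheta$, with injective differential on $\varTheta$. Then (b-2) and (b-3) hold everywhere. Indeed, the moments $m(H^k)=\sum_i\mu(i)h_i^k$ determine $\mu$ and $h$, and the moments $m(H^k\Lambda H^l)=\sum_{ij}\mu(i)h_i^k\lambda_{ij}h_j^l$ then determine $\Lambda$. If their derivatives in some direction vanish, then
$$
\sum_i\big(\dot\mu(i)P(h_i)+\mu(i)\dot h_iP'(h_i)\big)=0
$$
for all polynomials $P$. Hence $\dot\mu=0$ and $\dot h=0$, and then $\dot\Lambda=0$. So Theorem \ref{thm1}(iii) covers joint estimation of all rates and levels on any strongly connected graph, and in particular the example of \cite{Ch}.

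\subsection{Mixed normal limits}
Suppose no two classes are equivalent. Then $(p_C)$ is the indicator of the absorbing class, and
$$
\Phi_C(u;w)=\exp\big(u\cdot w_C(1)-\tfrac12u^*(I_C+K_C)u\big),
$$
where the symmetric matrix $K_C$ is given by $u^*K_Cu=-2\Gamma_{CC}(u)$. Condition (b-3$'$) says that each $I_C+K_C$ is positive definite. In this case
$$
\hat u\sim\sum_C\nu\alpha_C\;N\big(0,(I_C+K_C)^{-1}I_C(I_C+K_C)^{-1}\big).
$$

For instance, let $d=2$, $\lambda_{12}=\lambda_{21}=\theta^2$, $h=(\theta,\theta+3)$ and $\varTheta=(-1,1)$. The moment $m(H)$ equals $\theta+3/2$ for $\theta\ne0$, and $0$ or $3$ for $\theta=0$. So (b-2) and (b-3) hold everywhere, and \eqref{tail} is uniform on compacts. At $\theta_0=0$ we have $I_C=1$ and $K_C=2$, so the limit variance is $1/9$. At $\theta_0\ne0$ it is at least $1/5$, since the complete data have information $5$ per unit time. For fixed $T$ the mean square error is continuous in $\theta_0$. Hence \eqref{conv} is not uniform near $0$.

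\subsection{Hidden Markov limits}
Let $\varTheta=(-1/2,1/2)$, and let $\nu$ be uniform on four states, arranged in two pairs. The first pair has levels $\pm(1+\theta)$ and switching rate $1$. The second has levels $\pm1$ and switching rate $1+\theta$. Each state jumps to its counterpart in the other pair at rate $\theta^2$.

For every closed class $m(H^2)=((1+\theta)^2+1)/2$. This gives (b-2) everywhere, and (b-3) for $\theta_0\ne0$. At $\theta_0=0$ the two pairs are equivalent classes. The derivatives of $\big(m_C(H^2),m_C(H\Lambda H)\big)$ for these classes are $(2,-4)$ and $(0,-2)$, so (b-3) holds there too. Thus Theorem \ref{thm1}(i),(ii) applies on every compact. At $\theta_0=0$, $Z(u)$ is the likelihood of a two-state chain with rate $u^2$ observed in two-dimensional white noise.

More generally, take $\Lambda=\theta^2\Lambda_0$ and $h=\theta h_0$ with any $\Lambda_0$, $h_0$ and fixed $\nu$. At $\theta_0=0$, $Z$ has the law of the process $u\mapsto L_1(u)$ of the same model under $\W$. So every finite chain in white noise occurs in some limit.

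\subsection{The role of (b-3)}
In the last model take $\Lambda_0=0$, $h_0=(1,-1)$ and $\nu$ uniform. At $\theta_0=0$, conditions (b-2) and (b-3$'$) hold. But $Z(u)=\cosh(u\xi)e^{-u^2/2}$, with $\xi\sim N(0,1)$, has two maximizers when $|\xi|>1$. Since $L_T$ is even, the sign of $\hat\theta_T$ can be chosen to alternate with $\lfloor T\rfloor$. This version of the MLE has no limit law.

Next, in the four-state model remove the jumps between the pairs, and give the second pair the levels $\pm(1-\theta)$ and the rate $1+\theta^2$. Then (b-2) and (b-3$'$) hold everywhere. The first pair at $\theta=T^{-1/3}$ and the second at $\theta=-T^{-1/3}$ have equal levels, and their rates differ by $T^{-2/3}$. By Lemma \ref{lem-lip}, their observation laws on $[0,T]$ merge in total variation. So these two parameter values cannot be tested consistently, and no estimator satisfies \eqref{tail} uniformly near $0$.

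\section{A discussion}\label{sec-dis}

Ergodicity of the signal is not needed for the rate $\sqrt T$, for the Gaussian tails or for the convergence of moments. Its role is to guarantee a normal limit and uniform convergence to it. We have not determined the best constant $c_2$ in \eqref{tail}. We have also kept the true value inside $\varTheta$, as in \cite{Ch}. On the boundary a rate may vanish to first order, so that \eqref{glaeser} fails, and our proofs do not cover that case.

\appendix
\section{The assumptions in terms of the model data}

Let $C$ be a closed class at $\theta_0$. For $\theta$ near $\theta_0$, let $\Lambda_C(\theta)$ be the generator on $C$ with the rates $\lambda_{ij}(\theta)$, $i,j\in C$. Let $\mu_C(\theta)$ be its invariant law, and let $H_C(\theta)=\mathrm{diag}(h_i(\theta),i\in C)$. For a word $\omega$ in two letters, define
$$
m_C(\omega;\theta)=\mu_C(\theta)\,\omega\big(\Lambda_C(\theta),H_C(\theta)\big)\one .
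$$

\begin{prop}\label{prop-alg}
{\rm(a)} For $C\in\cC(\theta)$ and $D\in\cC(\theta')$, we have $\Q^\theta_C=\Q^{\theta'}_D$ if and only if $m_C(\omega;\theta)=m_D(\omega;\theta')$ for all words $\omega$.

{\rm(b)} For a group $\cA$ and vectors $x_C\in\Real^n$, we have $\sum_{C,D\in\cA}x_C^*I_{CD}x_D=0$ if and only if $\sum_{C\in\cA}x_C\cdot\nabla m_C(\omega;\theta_0)=0$ for all words $\omega$.

In both cases it suffices to check the words of length less than $2d$.
\end{prop}

\begin{proof}
Let $A,H$ be any $N\times N$ matrices, and let $dU_t=U_t(A\,dt+H\,dX_t)$, $U_0=\Id$, under $\W$. For a row $y$ and a column $z$, we claim that $yU_tz\equiv0$ if and only if $y\,\omega(A,H)z=0$ for all words, and that the words of length less than $N$ suffice.

By uniqueness of the semimartingale decomposition, the space of $z$ with $yU_tz\equiv0$ is invariant under $A$ and $H$. Setting $t=0$ gives one implication. Conversely, the span of the vectors $\omega(A,H)z$ over words of length less than $N$ is invariant under $A$ and $H$, since the spans increase strictly with the length until they stabilize. The restriction of $yU_t$ to this span solves a linear equation with zero initial value, and so vanishes.

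The claim, applied to block diagonal matrices, gives (a).

For (b), let $q^C_t(\theta)$ be the density on $\F_{0,t}$ of the stationary model $(\Lambda_C(\theta),H_C(\theta))$. Put $r_t=\sum_{C\in\cA}x_C\cdot\nabla q^C_t(\theta_0)$. Then $r_t=yU_tz$ for the direct sum over $C$ of the systems
$$
A=\begin{pmatrix}\Lambda_C&\dot\Lambda_C\\0&\Lambda_C\end{pmatrix},\quad
H=\begin{pmatrix}H_C&\dot H_C\\0&H_C\end{pmatrix},\quad
y=(\mu_C,\dot\mu_C),\quad z=\begin{pmatrix}0\\\one\end{pmatrix},
$$
where the dot is the derivative along $x_C$. So the condition on the words is equivalent to $r\equiv0$.

The difference between $r_t/q_{0,t}$ and $\sum_Cx_C\cdot f^C_{0,t}$ is bounded, as it comes only from the $\dot\mu_C$. Thus $r\equiv0$ makes the quadratic form vanish. If $r\not\equiv0$, choose $s$ and a bounded $\F_{0,s}$-measurable $\phi$ with $\E_\W\phi r_s=1$ and $\E_{\Q_\cA}\phi=0$; this is possible because $\E_\W r_s=0$. By stationarity, $\E_\W(\phi\circ\sigma_k)r_{N+s}=1$ for $k\le N$. Summing over $1\le k\le N$, the Cauchy--Schwarz inequality and mixing give
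$$
N^2\le cN\,\E_{\Q_\cA}(r_{N+s}/q_{0,N+s})^2 .
$$
So the quadratic form is positive.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AZ} R. Atar, O. Zeitouni, Lyapunov exponents for finite state nonlinear filtering, {\em SIAM J. Control Optim.} 35 (1997), 36--55.
\bibitem{BP} L. E. Baum, T. Petrie, Statistical inference for probabilistic functions of finite state Markov chains, {\em Ann. Math. Statist.} 37 (1966), 1554--1563.
\bibitem{BCL} P. Baxendale, P. Chigansky, R. Liptser, Asymptotic stability of the Wonham filter: ergodic and nonergodic signals, {\em SIAM J. Control Optim.} 43 (2004), 643--669.
\bibitem{BRR} P. J. Bickel, Y. Ritov, T. Ryd\'en, Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models, {\em Ann. Statist.} 26 (1998), 1614--1635.
\bibitem{Bil} P. Billingsley, {\em Convergence of Probability Measures}, Wiley, 1968.
\bibitem{Cheng} Y. Cheng, Filter stability and local asymptotic normality for hidden switching diffusions, arXiv:2612.21780.
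\bibitem{Ch} P. Chigansky, Maximum likelihood estimator for hidden Markov models in continuous time, {\em Stat. Inference Stoch. Process.} 12 (2009), 139--163; arXiv:0707.0271.
\bibitem{Douc} R. Douc, Non singularity of the asymptotic Fisher information matrix in hidden Markov models, arXiv:math/0511631.
\bibitem{DMOH} R. Douc, E. Moulines, J. Olsson, R. van Handel, Consistency of the maximum likelihood estimator for general hidden Markov models, {\em Ann. Statist.} 39 (2011), 474--513.
\bibitem{DMR} R. Douc, E. Moulines, T. Ryd\'en, Asymptotic properties of the maximum likelihood estimator in autoregressive models with Markov regime, {\em Ann. Statist.} 32 (2004), 2254--2304.
\bibitem{vH} R. van Handel, Observability and nonlinear filtering, {\em Probab. Theory Related Fields} 145 (2009), 35--74.
\bibitem{IH} I. A. Ibragimov, R. Z. Has'minskii, {\em Statistical Estimation: Asymptotic Theory}, Springer, 1981.
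\bibitem{IAK} H. Ito, S.-I. Amari, K. Kobayashi, Identifiability of hidden Markov information sources and their minimum degrees of freedom, {\em IEEE Trans. Inform. Theory} 38 (1992), 324--333.
\bibitem{KK} R. Z. Khasminskii, Yu. A. Kutoyants, On parameter estimation of hidden telegraph process, {\em Bernoulli} 24 (2018), 2064--2090.
\bibitem{LY} L. Le Cam, G. L. Yang, On the preservation of local asymptotic normality under information loss, {\em Ann. Statist.} 16 (1988), 483--520.
\bibitem{Ler} B. G. Leroux, Maximum-likelihood estimation for hidden Markov models, {\em Stochastic Process. Appl.} 40 (1992), 127--143.
\bibitem{Sen} E. Seneta, {\em Non-negative Matrices and Markov Chains}, 2nd ed., Springer, 1981.
\bibitem{YD} G. Yin, S. Dey, Weak convergence of hybrid filtering problems involving nearly completely decomposable hidden Markov chains, {\em SIAM J. Control Optim.} 41 (2003), 1820--1842.
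\bibitem{ZYM} Q. Zhang, G. Yin, J. B. Moore, Two-time-scale approximation for Wonham filters, {\em IEEE Trans. Inform. Theory} 53 (2007), 1706--1715.
\end{thebibliography}

\end{document}
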